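\documentclass[12pt]{article}
\usepackage{fullpage,amsfonts,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Open problem}

\def\G{\mathcal{G}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\M{\mathbb{M}}
\def\RR{\mathbb{R}}
\def\eps{\epsilon}
\def\pr{\mathbb{P}}
\def\ex{\mathbb{E}}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\disc}{disc}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Minkowski dimension of random graph orders\\ and sequential growth models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Minkowski dimension of a poset is the least $d$ for which it embeds in the causal order of $d$-dimensional Minkowski spacetime. Gao and Kumar asked for the Minkowski dimension of the random graph order generated by $\G(n,p)$. For $p=c/n$ we show that it is three if $c<1$, four if $c$ is slightly larger than 1, and infinite if $c$ is a large constant. It then stays infinite until $1-p$ is polynomially small. The order dimension makes the same jump from three to four at $c=1$, which confirms a transition predicted by Bollob\'as and Brightwell and solves a second problem of Gao and Kumar. We also show that every classical sequential growth model of causal set theory almost surely generates a forest, an order of finite width, or an order that embeds in no Minkowski spacetime. The obstruction to embedding is a new dimension-free inequality for causal orders.
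\end{abstract}

\section{Introduction}

A graph $G$ on a set of integers generates a poset $P_G$, in which $x$ is below $y$ if $G$ contains an increasing path from $x$ to $y$. The random graph order $P_{\G(n,p)}$ goes back to Barak and Erd\H{o}s~\cite{BE} and Albert and Frieze~\cite{AF}. Its analogue for the random bipartite graph $\B(n,n,p)$, with parts $[n]$ and $[2n]\setminus[n]$, is due to Erd\H{o}s, Kierstead and Trotter~\cite{EKT}. Bollob\'as and Brightwell~\cite{BB} estimated $\dim P_{\G(n,p)}$ in several ranges with $p=\Omega(\log n/n)$. They predicted a further transition at the birth of the giant component. Gao and Kumar~\cite{GK} showed that the dimension remains bounded there.

\begin{thm}[Gao and Kumar]
For fixed $c\ge1$, asymptotically almost surely (a.a.s.) $e^{\gamma(c)c}\le\dim P_{\G(n,c/n)}=O(c^4e^c)$, where $\gamma(c)\to1/6$ as $c\to\infty$.
\end{thm}

They left open whether anything happens at $c=1$. Specifically, they asked, in both models, for the largest integer $I$ such that a.a.s.\ the dimension is at least $I$ for every fixed $c>1$.

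Random graph orders are also the basic example of a random discrete spacetime in causal set theory. The relevant parameter there is the Minkowski dimension $\mdim P$, the least dimension of a Minkowski spacetime whose causal order contains $P$; see Meyer~\cite{Meyer93} and Brightwell and Winkler~\cite{BW}. Finite posets with $\mdim P<\infty$ are called sphere orders, since they are the containment orders of Euclidean balls. Not every poset is a sphere order.

\begin{thm}[Felsner, Fishburn and Trotter~\cite{FFT}]\label{thm:FFT}
There is a finite poset $P$ with $\dim P=3$ and $\mdim P=\infty$.
\end{thm}

The proof of Theorem~\ref{thm:FFT} uses Ramsey theory. Meyer~\cite{Meyer26} recently gave the first explicit poset of infinite Minkowski dimension, the Boolean lattice on six points, confirming a suggestion in~\cite{BW}. These are fixed finite obstructions, whereas sparse random graphs are locally trees. Determining $\mdim P_{\G(n,p)}$ is another problem raised in~\cite{GK}.

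In this paper we show that both dimensions jump from three to four at $p=1/n$, so that $I=4$. We then show that, at a constant average degree, the Minkowski dimension becomes infinite although the order dimension is still bounded. The reason is global: a sparse causal relation cannot be pseudorandom between three sets at once. The same obstruction applies to the classical sequential growth models of Rideout and Sorkin, apart from two degenerate families.

\subsection{Preliminaries and notation}

We write $<_P$ for the order of a poset $P$ and $<$ for the order of the reals. Let $U[x]=\{y:x\le_Py\}$, and let $\C(P)$ be the set of ordered pairs $(x,y)$ with $x\le_Py$ or $y\le_Px$. An embedding is an isomorphism onto an induced suborder. The dimension $\dim P$ is the least $d$ such that $P$ embeds in $\RR^d$ with the coordinatewise order.

Minkowski spacetime $\M^d$ is $\RR\times\RR^{d-1}$, ordered by
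\[
(t,v)\le(t',v')\quad\Longleftrightarrow\quad |v'-v|\le t'-t .
\]
Thus $\mdim P$ is the least $d$ such that $P$ embeds in $\M^d$, and $\mdim P=\infty$ if there is no such $d$. The order $\M^2$ is isomorphic to $\RR^2$. An embedding is \emph{strict} if $|v'-v|\ne|t'-t|$ for the images of any two distinct elements. An embedding of a finite poset becomes strict when all times are multiplied by a number slightly larger than 1. A strict embedding remains one under small perturbations.

A \emph{pseudoforest} is a graph with at most one cycle in each component. The cover graph of $P_G$ is a subgraph of $G$. Hence the results of Trotter and Moore on trees and of Abram and Segovia on unicyclic cover graphs give the following.

\begin{thm}[\cite{TM,AS}]\label{thm:AS}
If $G$ is a pseudoforest then $\dim P_G\le3$.
\end{thm}

We also use Grothendieck's inequality, whose constant is less than 2, and the planar separator theorem.

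\begin{thm}[Grothendieck; see~\cite{Krivine}]\label{thm:Groth}
For every real matrix $(a_{xy})$ and all unit vectors $u_x,u'_y$ in a Euclidean space,
\[
\Big|\sum_{x,y}a_{xy}\ip{u_x}{u'_y}\Big|\le2\max_{f,g}\Big|\sum_{x,y}a_{xy}f(x)g(y)\Big|,
\]
where $f$ and $g$ range over functions with values in $\{-1,1\}$.
\end{thm}

\begin{thm}[\cite{LT}]\label{thm:LT}
The vertices of a planar graph of order $N$ with nonnegative vertex weights can be partitioned into $X,Y,S$ so that no edge joins $X$ and $Y$, each of $X$ and $Y$ has at most $2/3$ of the total weight, and $|S|\le\sqrt{8N}$.
\end{thm}

\subsection{Main results}

We begin with two deterministic theorems. Let $P$ be a poset on a finite set $V$. For probability measures $\pi,\pi'$ on $V$ and $\mu$ on $V\times V$, define
\begin{align*}
\disc(\mu;\pi,\pi')&=\max_{f,g:V\to\{-1,1\}}\Big|\sum_{x,y}\big(\mu(x,y)-\pi(x)\pi'(y)\big)f(x)g(y)\Big|,\\
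\delta(\pi,\pi')&=\sum_{(x,y)\in\C(P)}\pi(x)\pi'(y).
\end{align*}
The first quantity is small when $\mu$ is pseudorandom. The second is small when independent samples are rarely comparable.

\begin{thm}\label{thm:ineq}
Suppose that $\mdim P<\infty$. Let $\pi_1,\pi_2,\pi_3$ be probability measures on $V$, and let $\mu_{12},\mu_{13},\mu_{23}$ be probability measures supported on $\C(P)$. Then
\[
\sum_{1\le i<j\le3}\Big(\disc(\mu_{ij};\pi_i,\pi_j)+\delta(\pi_i,\pi_j)\Big)\ge\frac3{16}.
\]
\end{thm}

We abbreviate these terms to $\disc_{ij}$ and $\delta_{ij}$.

A path $v_0v_1\ldots v_8$ is a \emph{zigzag} if $v_0<v_1>v_2<\cdots<v_7>v_8$. A \emph{fence} of $G$ is a zigzag whose seven internal vertices have degree two in $G$.

\begin{thm}\label{thm:upper}
Let $H$ be a pseudoforest.
\begin{enumerate}[(a)]
\item $\mdim P_H\le3$.
\item If $G$ is obtained from $H$ by adding fences whose ends lie in $H$ and whose interiors are pairwise disjoint sets of new vertices, then $\dim P_G\le4$ and $\mdim P_G\le4$.
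\end{enumerate}
\end{thm}

Our first result on random graph orders describes the transition at $p=1/n$.

\begin{thm}\label{thm:critical}
There is an absolute constant $\eps_0>0$ such that the following hold a.a.s.\ for $P=P_{\G(n,c/n)}$ and for $P=P_{\B(n,n,c/n)}$, where $c>0$ is fixed.
\begin{enumerate}[(a)]
\item If $c<1$ then $\dim P=\mdim P=3$.
\item If $c>1$ then $\dim P\ge4$ and $\mdim P\ge4$.
\item If $1<c<1+\eps_0$ then $\dim P=\mdim P=4$.
\end{enumerate}
\end{thm}

Next, let $h$ be the least number of unordered incomparable pairs in a finite poset of infinite Minkowski dimension.

\begin{thm}\label{thm:infinite}
Let $q=1-p$.
\begin{enumerate}[(a)]
\item If $p\ge2400/n$ and $nq^h\to\infty$, then a.a.s.\ $\mdim P_{\G(n,p)}=\infty$.
\item If $nq^h\to0$, then a.a.s.\ $\mdim P_{\G(n,p)}$ is at most an absolute constant.
\end{enumerate}
\end{thm}

\noindent{\bf Remark.} Thus $P_{\G(n,p)}$ ceases to be a sphere order at $p=\Theta(1/n)$, and becomes one again at $q=\Theta(n^{-1/h})$. For fixed $c\ge2400$ the proof gives more: a.a.s.\ every sphere order on $[n]$ that extends $P_{\G(n,c/n)}$ has $\Omega(n^2)$ comparable pairs, whereas $P_{\G(n,c/n)}$ has $O(n)$ in expectation.
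\smallskip

We have not optimised the constants, and we do not determine the Minkowski dimension for $1+\eps_0\le c<2400$.

\begin{question}
Is there a constant $c^*$ such that a.a.s.\ $\mdim P_{\G(n,c/n)}$ is bounded for $c<c^*$ and infinite for $c>c^*$?
\end{question}

\subsection{Connections to causal set theory}

Rideout and Sorkin~\cite{RS} derived the \emph{classical sequential growth} (CSG) models from discrete forms of covariance and causality; see~\cite{BL} for a survey. Such a model is given by reals $t_0>0$ and $t_1,t_2,\ldots\ge0$. Independently for each $n\ge1$, choose $S_n\subseteq[n]$ with
\[
\pr(S_n=S)=t_{|S|}/Z_n,\qquad Z_n=\sum_k\binom nk t_k .
\]
Place $n+1$ above the elements of $S_n$ and take the transitive closure. Let $P_\infty$ be the resulting order on the positive integers, and let $P_n$ be its restriction to $[n]$. For $t_k=(p/(1-p))^k$, the order $P_n$ is $P_{\G(n,p)}$.

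A basic question is whether any choice of parameters produces something like spacetime. Brightwell and Georgiou~\cite{BG} showed that $P_n$ is close to a semiorder, up to a small proportion of all pairs. This excludes uniformly dense samples of Minkowski spacetime. It does not exclude embeddings, and it places no restriction on orders with $o(n^2)$ comparable pairs. The next theorem covers all choices of parameters.

\begin{thm}\label{thm:CSG}
Consider any CSG model.
\begin{enumerate}[(a)]
\item If $t_k=0$ for all $k\ge2$, then $P_\infty$ is a forest and $\mdim P_n\le2$ for all $n$.
\item If $Z_{n-1}/Z_n\le n^{-\eps}$ for some $\eps>0$ and all large $n$, then almost surely $P_\infty$ has finite width.
\item In every other case, almost surely $\mdim P_n=\infty$ for all large $n$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem~\ref{thm:ineq}}

We pass to the standard conformal compactification of $\M^d$ and choose a balanced position for the points. This step is in the spirit of Hersch's conformal centre of mass~\cite{Hersch} and of Forster's normalisation for sign rank~\cite{Forster}.

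By continuity we may assume that each $\pi_i$ is positive everywhere. Suppose that $P$ embeds in $\M^d$. Let $W=V\times[3]$, and give $a=(x,i)$ the weight $\pi(a)=\pi_i(x)$. A \emph{cross pair} is a pair $((x,i),(y,j))$ with $i<j$. It is \emph{related} if $(x,y)\in\C(P)$.

Given unit vectors $u_a\in\RR^d$ and $w_a\in\RR^2$ for $a\in W$, put
\[
K(a,b)=\ip{u_a}{u_b}-\ip{w_a}{w_b}.
\]
Call this system a \emph{configuration} if $K\ge0$ on related cross pairs and $K\le0$ on all other cross pairs.

\begin{claim}\label{claim:balance}
There is a configuration with $\sum_{a\in W}\pi(a)\,u_aw_a^{\top}=0$.
\end{claim}

Take such a configuration, and put $U(a,b)=\ip{u_a}{u_b}$ and $T(a,b)=\ip{w_a}{w_b}$. Let $\ex_{ij}$ denote expectation over $((x,i),(y,j))$, where $x\sim\pi_i$ and $y\sim\pi_j$ are independent. The matrices $M_i=\sum_x\pi_i(x)u_{(x,i)}w_{(x,i)}^\top$ sum to zero. Hence, with the entrywise inner product,
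\begin{equation}\label{eq:UT}
\sum_{i<j}\ex_{ij}(UT)=\sum_{i<j}\ip{M_i}{M_j}=-\frac12\sum_i\|M_i\|^2\le0 .
\end{equation}
The Gram matrix of three unit vectors in $\RR^2$ has trace 3 and rank at most 2, so the squares of its entries sum to at least $9/2$. Applying this to three independent samples gives
\begin{equation}\label{eq:TT}
\sum_{i<j}\ex_{ij}(T^2)\ge\frac34 .
\end{equation}
The mean of $K$ under $\mu_{ij}$ is nonnegative. Theorem~\ref{thm:Groth}, applied to $U$ and to $T$, therefore yields
\begin{equation}\label{eq:K}
\ex_{ij}K\ge-4\disc_{ij}.
\end{equation}
Finally, $(1-T)K$ is at most 4 on related cross pairs and at most 0 on the others. Since $(1-T)K=K-UT+T^2$, it follows from \eqref{eq:UT}--\eqref{eq:K} that
\[
4\sum_{i<j}\delta_{ij}\ge\sum_{i<j}\ex_{ij}\big((1-T)K\big)\ge\frac34-4\sum_{i<j}\disc_{ij}.
\]
This proves the theorem, subject to the claim.
\smallskip

\noindent{\em Proof of Claim~\ref{claim:balance}.\ }
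Take a strict embedding of $P$. Place $(x,i)$ at the image of $x$ shifted in time by $i\eta$, where $\eta>0$ is small. If $a$ is placed at $(t_a,v_a)$, then $(t_a-t_b)^2-|v_a-v_b|^2$ is positive on related cross pairs and negative on the others. Put
\[
\rho_a=|v_a|^2-t_a^2,\qquad \hat u_a=\Big(v_a,\frac{1-\rho_a}2\Big),\qquad \hat w_a=\Big(t_a,\frac{1+\rho_a}2\Big).
\]
Then
\[
\ip{\hat u_a}{\hat u_b}-\ip{\hat w_a}{\hat w_b}=\tfrac12\big((t_a-t_b)^2-|v_a-v_b|^2\big).
\]
In particular $|\hat u_a|=|\hat w_a|$. This length is not zero, as the last coordinates of the two vectors sum to 1. Normalising gives a configuration in which $K$ vanishes on no cross pair.

The set of configurations is compact. Choose one that maximises
\[
\Phi=\prod_{\text{cross pairs }(a,b)}|K(a,b)|^{\pi(a)\pi(b)} .
\]
The maximum is positive, so every nearby system of unit vectors is also a configuration. Fix $\alpha\in\RR^d$ and $\beta\in\RR^2$, and let $g_a=\ip{u_a}\alpha\ip{w_a}\beta$. For small real $\tau$, consider
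\[
u'_a=u_a+\tau\ip{w_a}\beta\alpha,\qquad w'_a=w_a+\tau\ip{u_a}\alpha\beta .
\]
Both vectors have length $1+\tau g_a+O(\tau^2)$. Moreover $\ip{u'_a}{u'_b}-\ip{w'_a}{w'_b}=K(a,b)+O(\tau^2)$, because the linear terms cancel. After normalisation, $K(a,b)$ is therefore multiplied by $1-\tau(g_a+g_b)+O(\tau^2)$. Thus the derivative of $\log\Phi$ at $\tau=0$ is $-2\sum_a\pi(a)g_a$. By maximality it vanishes for all $\alpha$ and $\beta$, which is the claim. \qed

\section{Proof of Theorem~\ref{thm:upper}}

Each internal vertex of a fence is minimal or maximal in $P_G$. Deleting such vertices from $G$ therefore does not change the order on the remaining ones.

\subsection{The order dimension}

By Theorem~\ref{thm:AS} there is an embedding $\phi=(\phi_1,\phi_2,\phi_3)$ of $P_H$ in $[N]^3$ for some $N$. Number the added fences $1,2,\ldots$, and let $w_k$ be the middle vertex of fence $k$. This vertex splits the fence into two halves. Write the $i$th of all these halves as
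\[
a_i<y_i>z_i<m_i>w_{k(i)},\qquad a_i\in V(H).
\]
Choose distinct reals $\alpha_i\in(\phi_1(a_i),\phi_1(a_i)+1)$. With $-\infty$ standing for a sufficiently negative number, send $x\in V(H)$ to $(\phi(x),0)$, and let
\begin{align*}
y_i&\mapsto(\alpha_i,\ \phi_2(a_i),\ \phi_3(a_i),\ 1/\alpha_i), &
z_i&\mapsto(\alpha_i,\ -\infty,\ -\infty,\ 1/\alpha_i),\\
m_i&\mapsto(\alpha_i,\ N+k(i),\ -k(i),\ 1/\alpha_i), &
w_k&\mapsto(-\infty,\ N+k,\ -k,\ -\infty).
\end{align*}
The first and last coordinates show that $y_i,z_i,m_i$ are incomparable to $y_j,z_j,m_j$ for $j\ne i$, and are below no element of $H$. The third coordinate shows that $z_i$ and $m_i$ are above no element of $H$. An element $x$ of $H$ is below $y_i$ exactly when $\phi(x)\le\phi(a_i)$. The points $y_i$ and $m_i$ are incomparable, and both are above $z_i$. Finally, $w_k$ is minimal, and is below exactly the two points $m_i$ with $k(i)=k$. Hence $\dim P_G\le4$.

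\subsection{The Minkowski dimension}

Identify $(t,v,v')\in\RR\times\RR\times\RR^k=\M^{k+2}$ with the function
\[
z\mapsto(t+v)|z|^2+2\ip{v'}z+(t-v)\qquad(z\in\RR^k).
\]
This function is nonnegative exactly when $t\ge|(v,v')|$. Thus $\M^3$ is the space of polynomials in $s$ of degree at most two, and $\M^4$ is the space of functions $a(s^2+r^2)+bs+b'r+c$. Both are ordered pointwise.

A \emph{model} of a poset is an embedding $x\mapsto f_x$ in $\M^3$ in which every $f_x$ has a negative coefficient of $s^2$. A set $F$ of elements is \emph{exposed at $s$} if $f_x(s)>f_y(s)$ for all $x\in F$ and $y\notin F$. This is an open condition on $s$. The empty set and the whole poset are exposed everywhere. For an open set $J\subseteq\RR$, a model is \emph{$J$-good} if every $U[x]$ is exposed at some point of $J$. We say \emph{good} when $J=\RR$. Any good model can be made $(0,\infty)$-good by translating $s$.

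\begin{lemma}\label{lem:good}
Every finite poset whose cover graph is a pseudoforest has a good model.
\end{lemma}

Part (a) of the theorem is immediate from Lemma~\ref{lem:good}. We complete part (b) before proving the lemma.

From each added fence delete the \emph{peak} $v_3$ and the two \emph{valleys} $v_2,v_4$. The remaining graph $H'$ is a pseudoforest. Take a $(0,\infty)$-good model of $P_{H'}$. A deleted valley $z$ has one neighbour $z^+$ in $H'$, and $z^+$ is maximal. Hence there are $s_z>0$ and $\tau_z$ with
\[
f_{z^+}(s_z)>\tau_z>f_x(s_z)\quad\text{for all $x\in V(H')\setminus\{z^+\}$}.
\]
The points $s_z$ are distinct, since the vertices $z^+$ are.

For a deleted peak $y$ with neighbours $z,z'$, let $k_y=1/(2s_z+2s_{z'})$. Then
\[
A_y(s):=k_y^2(s-s_z)^2(s-s_{z'})^2=k_y^2s^4-k_ys^3-g_y(s)
\]
for a polynomial $g_y$ of degree at most two. Choose $\eta>0$ so that $A_y(s_z)>2\eta$ for every deleted peak $y$ and deleted valley $z$ that are not adjacent. Multiplying the model and the $\tau_z$ by a small positive number, we may assume that $|\tau_z|<\eta$ for all $z$.

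For $f(s)=as^2+bs+c$, put $\tilde f(s,r)=f(s)+ar^2$. The map $f\mapsto\tilde f$ embeds $\M^3$ in $\M^4$. For small $\eps>0$ define
\[
F_x=\tilde f_x,\qquad F_y=\tilde g_y+\eta+\frac{k_yr}{\eps},\qquad
F_z=\tau_z-\frac{(s-s_z)^2+(r-\eps s_z^3)^2}{4\eps^2s_z^4},
\]
where $x$, $y$ and $z$ range over $V(H')$, the deleted peaks and the deleted valleys respectively.

Substitute $(s,r)=(s_z+\eps\sigma,\ \eps s_z^3+\eps\rho)$. As $\eps\to0$, the polynomials $F_x-F_z$ and $F_y-F_z$ in $(\sigma,\rho)$ converge coefficientwise to
\[
f_x(s_z)-\tau_z+\frac{\sigma^2+\rho^2}{4s_z^4}
\quad\text{and}\quad
g_y(s_z)+\eta+k_ys_z^3-\tau_z+k_y\rho+\frac{\sigma^2+\rho^2}{4s_z^4}.
\]
These limits are strictly convex, so
\[
\min(F_x-F_z)\to f_x(s_z)-\tau_z,\qquad \min(F_y-F_z)\to\eta-\tau_z-A_y(s_z).
\]
Thus, for small $\eps$, we have $F_z\le F_x$ exactly when $x=z^+$, and $F_z\le F_y$ exactly when $y$ is adjacent to $z$.

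We check that there are no other new relations. Evaluation at $(0,1)$ shows that $F_z$ is above no $F_x$ or $F_y$. Evaluation at $(s_{z'},\eps s_{z'}^3)$ shows that it is above no other $F_{z'}$. Evaluation at $(0,\pm1)$ shows that $F_y$ and $F_x$ are incomparable. Two peaks are incomparable, because each is above a valley that the other is not above. So we have embedded $P_G$ in $\M^4$. \qed

\subsection{Proof of Lemma~\ref{lem:good}}

Suppose that we have a model of a poset $R$ in which $F$ is exposed at $s_0$. We extend it by two operations.

\begin{enumerate}[(O1)]
\item \emph{Disjoint union.} Let $(g_x)$ be a model of another poset $R'$, in which each $U[x]$ is exposed at some $\sigma_x>0$. Add a common constant to these functions so that, at 0 and at all the points $\sigma_x$, they all exceed $f_y(s_0)+1$ for every $y\in R$. Put $f_x(s)=g_x(M(s-s_0))$ for $x\in R'$, where $|M|$ is large. The new functions exceed the old ones at $s_0$ and are smaller at $s_0+1$. So we obtain a model of the disjoint union. In it, $F\cup R'$ is exposed at $s_0$, and $U[x]$ is exposed at $s_0+\sigma_x/M$ for each $x\in R'$. The sign of $M$ is at our disposal.

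\item \emph{A new minimal element.} Choose $\tau$ smaller than $f_x(s_0)$ for all $x\in F$ and larger than $f_y(s_0)$ for all $y\notin F$. Put $f_r(s)=\tau-M(s-s_0)^2$ with $M$ large. The new element $r$ is below $F$ and incomparable to all other elements, and $F\cup\{r\}$ is exposed at $s_0$.
\end{enumerate}
In both operations the new functions tend to $-\infty$ at each $s\ne s_0$ as $|M|\to\infty$. Hence any finite list of exposures at points other than $s_0$ can be preserved.

An \emph{up-tree} is a poset $W$ whose cover graph is a tree and which has a least element $r$. To \emph{attach $W$ at $F$} is to take the disjoint union of $R$ and $W$, and then put $r$ below every element of $F$.

\begin{claim}\label{claim:attach}
Let $J$ be a finite union of open intervals, and let $s_0$ lie in its closure. Suppose that $F$ is exposed at $s_0$ in a $J$-good model of $R$. Then this model extends to a $J$-good model of the poset obtained by attaching an up-tree $W$ at $F$, in which $W\cup F$ is exposed at $s_0$. Any finite list of exposures at other points can be preserved.
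\end{claim}

\begin{proof}
We use induction on $|W|$. The poset $W-r$ is a disjoint union of smaller up-trees. Starting from the empty poset and attaching these at $\emptyset$, we obtain a $(0,\infty)$-good model of $W-r$. Add it to $R$ by (O1), choosing the sign of $M$ so that the points $s_0+\sigma_x/M$ lie in $J$. Then add $r$ below $F\cup(W-r)$ by (O2). At each step preserve, for every element $x$ already present, an exposure of $U[x]$ in $J\setminus\{s_0\}$. The set $U[r]=W\cup F$ is exposed at $s_0$, and so also at nearby points of $J$.
\end{proof}

By (O1), it suffices to prove the lemma for a poset $R$ with connected cover graph. Call a nonempty up-set $R_0$ a \emph{core} if it is connected in the cover graph and contains the cycle, when there is one.

If a core $R_0$ is not all of $R$, then some $r\notin R_0$ is covered by some $x\in R_0$. The component containing $r$ of the cover graph minus $R_0$ is a tree, joined to $R_0$ only by the edge $rx$. So $R_0\cup U[r]$ is a larger core, obtained by attaching the up-tree $U[r]\setminus R_0$ at $U[x]$. By Claim~\ref{claim:attach}, it is therefore enough to find a good model of one core. If there is no cycle, take any $U[x]$, which is an up-tree.

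Suppose now that there is a cycle. For $v$ on the cycle, let $W_v$ be the up-tree of elements reachable from $v$ by ascending paths in the cover graph that use no edge of the cycle. The union of the $W_v$ is a core. Let $a_1,\ldots,a_k$ be the local minima of the cycle in cyclic order, with indices taken modulo $k$. The vertices strictly between $a_i$ and $a_{i+1}$ form a path from some $x_i$ to some $x'_i$, with a single local maximum $y_i$. These three vertices need not be distinct. Let $R_i$ be the union of the $W_v$ along this path.

First let $k\ge2$. Put $s_i=i$ for $i\in[k]$. Let $J_i=(i,i+1)$ for $i<k$, and let $J_k=\RR\setminus[1,k]$. Start with a $J_i$-good model of $W_{y_i}$. Descend from $y_i$ to $x_i$, attaching each $W_v$ at the up-set of the preceding vertex, by Claim~\ref{claim:attach} with the point $s_i$. Then descend from $y_i$ to $x'_i$ in the same way with the point $s_{i+1}$. This gives a $J_i$-good model of $R_i$ in which $U[x_i]$ is exposed at $s_i$ and $U[x'_i]$ is exposed at $s_{i+1}$. Add a common affine function so that, at each of these two points, the functions of the exposed set are positive and the others are negative.

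Choose the sign of $q_i(s)=\pm(s-s_i)(s-s_{i+1})$ so that $q_i$ is positive exactly on $J_i$. Add $Mq_i$ to all functions of $R_i$, where $M$ is large. At any prescribed point of $J_i$, the functions of $R_i$ now exceed those of every other $R_j$. After subtracting a common multiple of $s^2$, we therefore have a good model of the disjoint union of the $R_i$. At $s_i$, the polynomials $q_{i-1}$ and $q_i$ vanish and all other $q_j$ are negative. Hence $U[x'_{i-1}]\cup U[x_i]$ is exposed at $s_i$. Attaching $W_{a_i}$ at this set, for each $i$, gives a good model of the core.

If $k=1$, construct a good model of $R_1$ as above, using the interval $(1,2)$ and its two ends. The set $U[x_1]\cup U[x'_1]$ is all of $R_1$, so it is exposed, and we attach $W_{a_1}$ at it. \qed

\section{The critical regime: proof of Theorem~\ref{thm:critical}}

In this section $p=c/n$, the graph $G$ is $\G(n,p)$ or $\B(n,n,p)$, and $P=P_G$. We use the following standard facts, which hold a.a.s.\ in both models. The maximum degree is at most $\log n$. If $c<1$ then $G$ is a pseudoforest, and if $c>1$ then $G$ has a component of order $\Omega(n)$. Also, by counting increasing paths, for $x<y$ we have
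\begin{equation}\label{eq:paths}
\pr(x<_Py)\le\sum_{k\ge1}\binom{y-x-1}{k-1}p^k\le pe^{p(y-x)} .
\end{equation}

\subsection{Proof of part (a)}

The upper bounds follow from Theorems~\ref{thm:AS} and~\ref{thm:upper}(a). By the usual second moment calculation for tree components, a.a.s.\ $P$ has a component on seven elements whose only relations are $x<_Py_i$ and $z_i<_Py_i$ for $i\in[3]$.

Suppose that this component embeds in $\RR^2$, with $y_2$ the middle point of the antichain $\{y_1,y_2,y_3\}$. In one coordinate $z_2$ is smaller than $x$, and hence smaller than every $y_i$. In the other coordinate $y_2$, and hence $z_2$, is smaller than $y_1$ or $y_3$. Thus $z_2$ is below $y_1$ or $y_3$, a contradiction. So both dimensions are at least three. \qed

\subsection{Proof of part (b)}

We show that a three-dimensional embedding makes $G$ almost planar. The link with planarity goes back to the theorems of Schnyder~\cite{Schnyder} and Scheinerman~\cite{Scheinerman} on incidence posets. It is combined with the following lemma, whose proof is a sprinkling argument of the kind used by Luczak and McDiarmid~\cite{LM}.

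\begin{lemma}\label{lem:separator}
If $c>1$, then a.a.s.\ there is a set $L\subseteq V(G)$ with the following property. In every partition $X,Y,S$ of $V(G)$ with $|S|\le n^{0.6}$ and $|X\cap L|,|Y\cap L|\le2|L|/3$, some edge joins $X$ and $Y$.
\end{lemma}

By \eqref{eq:paths} and Markov's inequality, a.a.s.\ $|\C(P)|\le n\log n$. Suppose that $\dim P\le3$ or $\mdim P\le3$. Then $P$ embeds in $\RR^3$ ordered by a convex cone with nonempty interior, and the embedding can be chosen stable under small perturbations. Draw the edges of $G$ as segments, and project to a plane along an interior vector of the cone. We may assume that the resulting drawing is in general position.

Suppose that the edges $xy$ and $x'y'$ cross, where $x<_Py$ and $x'<_Py'$. The points of the two segments that project to the crossing are comparable. Hence $x\le_Py'$ or $x'\le_Py$. It follows that there are at most $|\C(P)|\log^2n\le n\log^3n$ crossings.

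Replace each crossing by a vertex, and apply Theorem~\ref{thm:LT} with weight 1 on $L$ and 0 elsewhere. Then replace each crossing in the separator by the four ends of its two edges. This gives a partition of $V(G)$ that contradicts Lemma~\ref{lem:separator}. \qed
\smallskip

\noindent{\em Proof of Lemma~\ref{lem:separator}.\ }
Fix $c'\in(1,c)$. Write $G=G'\cup G''$, where $G'$ and $G''$ are independent, with edge probabilities $c'/n$ and $p''\ge(c-c')/n$. Let $L$ be the largest component of $G'$. A.a.s.\ $|L|=\Omega(n)$ and $G'$ has maximum degree at most $\log n$.

Partition $L$ into connected pieces of orders between $n^{0.1}$ and $n^{0.2}$. To do so, repeatedly cut from a rooted spanning tree a minimal branch with at least $n^{0.1}$ vertices, and merge the final remainder with an adjacent piece. In the bipartite model, each piece has at least a $1/(1+\log n)$ fraction of its vertices on each side.

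Two disjoint unions of pieces, each of order at least $|L|/4$, therefore have $\Omega(n^2/\log^2n)$ potential edges between them. The probability that $G''$ contains none of these is $\exp(-\Omega(n/\log^2n))$. There are at most $3^{2n^{0.9}}$ such pairs of unions, so a.a.s.\ every pair is joined by an edge.

Now let $X,Y,S$ be as in the lemma. The pieces meeting $S$ have at most $n^{0.8}$ vertices in total. If no edge joins $X$ and $Y$, then every other piece lies inside $X$ or inside $Y$. Both resulting unions have order at least $|L|/3-n^{0.8}\ge|L|/4$, a contradiction. \qed

\subsection{Proof of part (c)}

Let $\rho=e^{-15}/9!$, $\eps_0=\rho/100$ and $\ell=\lceil20\rho^{-1}\log n\rceil$. For $1<c<1+\eps_0$ we have $c^\ell=O(n^{1/5})$.

\begin{lemma}\label{lem:fences}
A.a.s.\ no path of $G$ on at most $\ell$ vertices has two chords, and every path of $G$ on $\ell$ vertices contains a fence of $G$.
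\end{lemma}

Take a maximal family of fences of $G$ in which the interior of each member is disjoint from all other members. Let $H$ be obtained by deleting their interiors. Then $H$ contains no fence of $G$. Indeed, each end of a chosen fence has a deleted neighbour, so it cannot be an internal vertex of a fence lying in $H$. Such a fence could therefore be added to the family.

By Lemma~\ref{lem:fences}, $H$ has no path on $\ell$ vertices, and so no path with two chords. Every connected graph with two cycles contains a theta graph, two cycles sharing one vertex, or two cycles joined by a path. Each of these is a path with two chords. Hence $H$ is a pseudoforest, and part (c) follows from Theorem~\ref{thm:upper}(b) and part (b). \qed
\smallskip

\noindent{\em Proof of Lemma~\ref{lem:fences}.\ }
The expected number of paths on at most $\ell$ vertices with two chords is at most $\sum_{j\le\ell}2n^jj^4p^{j+1}=O(\ell^5c^\ell/n)=o(1)$.

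For the second assertion, choose uniformly a sequence of $\ell$ vertices forming a path in $K_n$ or $K_{n,n}$, and condition on its being a path of $G$. Take $\lfloor\ell/10\rfloor$ disjoint segments of ten consecutive vertices. Call a segment \emph{bare} if it contains a zigzag whose internal vertices have no neighbours off the path.

In $K_n$ the relative orders on different segments are independent and uniform, and in $K_{n,n}$ every segment contains a zigzag. So the segments are bare independently, each with probability at least $(1-p)^{7n}/9!\ge\rho$. The expected number of paths with at most two bare segments is thus at most
\[
2nc^\ell\ell^2(1-\rho)^{\lfloor\ell/10\rfloor-2}=O(\ell^2n^{-4/5})=o(1).
\]
A single chord meets at most two segments, so a.a.s.\ every path on $\ell$ vertices contains a fence. \qed

\section{Infinite Minkowski dimension: proof of Theorem~\ref{thm:infinite}}

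Let $P=P_{\G(n,p)}$. The order induced on an interval of integers depends only on the edges inside that interval.

\subsection{Proof of part (a)}

By passing to subsequences, we may assume that $p\to0$ or that $p$ is bounded away from 0.

Suppose first that $p\to0$. Let $m=\lfloor800/p\rfloor$, so that $3m\le n$ and $m\to\infty$. Let $V_1,V_2,V_3$ be three consecutive intervals of $m$ integers. Take $\pi_i$ uniform on $V_i$, and $\mu_{ij}$ uniform on the pairs in $V_i\times V_j$ that are edges. A.a.s.\ there are $(1+o(1))m^2p$ such pairs. For fixed signs $f$ on $V_i$ and $g$ on $V_j$, Bernstein's inequality gives
\[
\pr\Big(\Big|\sum_{x\in V_i,\,y\in V_j}({\bf 1}_{\{xy\text{ is an edge}\}}-p)f(x)g(y)\Big|\ge0.06\,m^2p\Big)
\le2\exp\Big(-\frac{0.0036\,m^2p}{2.04}\Big)\le2e^{-1.4m}
\]
for large $n$. There are $4^m$ choices of $(f,g)$, and $\log4<1.4$. So a.a.s.\ $\disc_{ij}\le0.06+o(1)$. By \eqref{eq:paths}, $\ex\delta_{ij}\le pe^{2400}=o(1)$. Since $3\cdot0.06<3/16$, Theorem~\ref{thm:ineq} shows that a.a.s.\ $\mdim P=\infty$.

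Suppose next that $p$ is bounded away from 0. Let $Q$ be a poset with $\mdim Q=\infty$ and $h$ incomparable pairs, labelled by $[k]$ along a linear extension. An interval of $k$ integers induces the labelled comparability graph of $Q$ with probability $p^{\binom k2-h}q^h=\Omega(q^h)$. In that case it induces $Q$ in $P$. There are $\lfloor n/k\rfloor$ disjoint such intervals and $nq^h\to\infty$, so a.a.s.\ $P$ contains $Q$. \qed

\subsection{Proof of part (b)}

The probability that $x$ and $x+j$ are incomparable is at most $q(1-p^2)^{j-1}\le(2q)^j$. So a.a.s.\ all incomparable pairs are at distance less than $h$. A connected subgraph with $h$ edges of the incomparability graph would then give $h$ non-edges of $\G(n,p)$ in an interval of $h^2$ integers. This has probability $O(nq^h)=o(1)$.

Thus a.a.s.\ every component of the incomparability graph has fewer than $h$ edges. Only finitely many posets can occur as such components, and by the definition of $h$ they all embed in some fixed $\M^d$. The poset $P$ is the linear sum of these components. We embed it in $\M^d$ by placing them far apart in time. \qed

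\section{Sequential growth: proof of Theorem~\ref{thm:CSG}}

Let $q_n=Z_{n-1}/Z_n$, $p_n=1-q_n$ and $\kappa=\sup\{k:t_k>0\}$. For $F\subseteq[n]$,
\begin{equation}\label{eq:miss}
\pr(S_n\cap F=\emptyset)=Z_{n-|F|}/Z_n=q_nq_{n-1}\cdots q_{n-|F|+1}.
\end{equation}
In particular $\ex|S_n|=np_n$. Conditional on $|S_{n+1}|\le n$, the law of $|S_{n+1}|$ is that of $|S_n|$ reweighted by the increasing function $k\mapsto(n+1)/(n+1-k)$. Hence $np_n$ is nondecreasing. For fixed $k<\kappa$, comparison with a later nonzero term of $Z_n$ shows that $\pr(|S_n|=k)\to0$. So $np_n\to\kappa$.

\subsection{Proof of parts (a) and (b)}

In part (a), every element covers at most one other. The order is then the intersection of its left-to-right and right-to-left depth-first orders, so $P_n$ embeds in $\M^2$.

For part (b), fix an integer $r\ge3/\eps$. Let $F_x$ be the set of integers $z\in(x,x+2r]$ with $x\in S_{z-1}$. By independence, $\pr(|F_x|<r)=O(x^{-3})$. For $y>x+2r$, the set $S_{y-1}$ is independent of $F_x$, so \eqref{eq:miss} gives
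\[
\pr(|F_x|\ge r,\ S_{y-1}\cap F_x=\emptyset)=O(y^{-3}).
\]
The first bound is summable over $x$, and the second over pairs $x<y$. By the Borel--Cantelli lemma, almost surely there is an $x_0$ such that $x$ is below $y$ whenever $x\ge x_0$ and $y>x+2r$. Hence the width is finite. \qed

\subsection{Proof of part (c)}

The events $\{\mdim P_n=\infty\}$ increase with $n$. It therefore suffices to show that the supremum of their probabilities is 1. We have $\kappa\ge2$, and we consider three cases.

\subsubsection{Case 1: $\kappa<\infty$}

Here each element chooses only boundedly many earlier ones, so we obtain pseudorandomness from long paths.

For $x\ge2$, let $\alpha_x$ and $\beta_x$ be independent uniform elements of $[x-1]$. Call $x$ \emph{faulty} if $\{\alpha_x,\beta_x\}\not\subseteq S_{x-1}$. By symmetry we can couple $(\alpha_x,\beta_x)$ with $S_{x-1}$, independently for different $x$, so that
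\[
\pr(x\text{ is faulty})\le\pr(|S_{x-1}|<2)+\frac1{x-1}\to0\quad\text{as $x\to\infty$}.
\]
We call these choices the \emph{environment}.

Fix a large $B$, and then an integer $M$ with $6(21BM^{-1/4})^{1/2}<1/8$. Let $m\to\infty$ and $N_i=M^{i-1}m$ for $i\in[3]$. Start a walk at a uniform element of $[N_3]$, and let it move from $x$ to $\alpha_x$ or $\beta_x$ according to a fair coin. Let $X_i$ be its first position in $[N_i]$. Conditional on the environment, let $\pi_i$ be the law of $X_i$, and let $\mu'_{ij}$ be the law of $(X_i,X_j)$.

\begin{claim}\label{claim:spread}
With probability at least $1-6/B$, we have $\|\pi_i\|_2^2\le B/N_i$ for all $i\in[3]$.
\end{claim}

For $N\in\{N_1,N_2\}$, extend each $f:[N]\to\{-1,1\}$ by $f(x)=(f(\alpha_x)+f(\beta_x))/2$ for $x>N$. Let $\bar f_n$ be the mean of $f$ on $[n]$, and let $\sigma_n=\sum_{x\le n}(f(x)-\bar f_n)^2$.

\begin{claim}\label{claim:average}
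A.a.s.\ $\sigma_n\le21n^{3/4}N^{1/4}$ for both values of $N$, all $f$, and all $N\le n\le N_3$.
\end{claim}

Fix an environment satisfying both claims. Let $i<j$, and let $f$ and $g$ be signs on $[N_i]$ and $[N_j]$. With $f$ extended as above, $\ex(f(X_i)\mid X_j)=f(X_j)$. Hence, by the Cauchy--Schwarz inequality,
\[
|\mathrm{Cov}(f(X_i),g(X_j))|\le2\,\ex|f(X_j)-\bar f_{N_j}|\le2\|\pi_j\|_2\,\sigma_{N_j}^{1/2}\le2(21BM^{-1/4})^{1/2}.
\]
So the three quantities $\disc(\mu'_{ij};\pi_i,\pi_j)$ sum to less than $1/8$.

Averaged over the environment, the walk moves from $x$ to a uniform element of $[x-1]$. It therefore visits each $x\le N_3$ with probability $1/x$, independently of whether $x$ is faulty. The probability that it visits a faulty element of $(m,N_3]$ is thus $o(1)$. So a.a.s.\ $\mu'_{ij}$ gives mass $1-o(1)$ to $\C(P_{N_3})$. Let $\mu_{ij}$ be $\mu'_{ij}$ conditioned on this set. Then $\sum_{i<j}\disc_{ij}\le1/8+o(1)$.

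It remains to bound $\delta_{ij}$. Since $p_n\le\kappa/n$,
\[
\ex\,|U[x]\cap[N_3]|\le\prod_{n=x}^{N_3-1}(1+\kappa/n)\le(N_3/x)^\kappa .
\]
Hence $\ex|\C(P_{N_3})|\le2\sum_{x\le N_3}\min\{N_3,(N_3/x)^\kappa\}=o(m^2)$. Outside an event of probability $o(1)$, the bound in Claim~\ref{claim:spread} therefore implies
\[
\delta_{ij}\le|\C(P_{N_3})|^{1/2}\|\pi_i\|_2\|\pi_j\|_2=o(1).
\]
By Theorem~\ref{thm:ineq}, $\mdim P_{N_3}=\infty$ with probability at least $1-6/B-o(1)$. As $B$ is arbitrary, this settles Case~1, subject to the two claims.
\smallskip

\noindent{\em Proof of Claim~\ref{claim:spread}.\ }
The quantity $\ex\|\pi_i\|_2^2$ is the probability that two walks, independent given the environment, enter $[N_i]$ at the same element. Always advance the walk in the higher position. Until they meet, the two walks behave as if their environments were independent.

Two walks in independent environments both visit $x$ with probability $x^{-2}$, and they enter $[N_i]$ at independent uniform elements. So
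\[
\ex\|\pi_i\|_2^2\le\sum_{x>N_i}x^{-2}+\frac1{N_i}\le\frac2{N_i}.
\]
The claim follows from Markov's inequality. \qed
\smallskip

\noindent{\em Proof of Claim~\ref{claim:average}.\ }
Fix $N$ and $f$, and let $\xi_n=(f(n+1)-\bar f_n)^2\in[0,4]$ for $n\ge N$. Then $\sigma_{n+1}\le\sigma_n+\xi_n$, and the conditional mean of $\xi_n$ given the earlier choices is $\sigma_n/(2n)$. By Azuma's inequality,
\[
\pr\Big(\sum_{j=N}^{n-1}\Big(\xi_j-\frac{\sigma_j}{2j}\Big)\ge6\sqrt{nN}\Big)\le e^{-9N/8}.
\]
Take a union bound over the $2^N$ functions $f$ and over $n\le N_3$. Since $\sigma_N\le N$, a.a.s.
\[
\sigma_n\le7\sqrt{nN}+\sum_{j=N}^{n-1}\frac{\sigma_j}{2j}
\]
for all $f$ and $n$. As $\sum_{j<n}j^{-1/4}\le\frac43n^{3/4}$, induction on $n$ gives $\sigma_n\le(7+14)n^{3/4}N^{1/4}$. \qed

\subsubsection{Case 2: $\kappa=\infty$ and $\liminf p_n=0$}

Let $D=10^4$, and choose a constant $C$ with $De^{-C/(2D)}<0.005$. Let $N\to\infty$ along a sequence with $p_N\to0$.

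We first find an interval on which $p_n$ varies by a bounded factor. Since $np_n$ is nondecreasing, the sets
\[
I_k=\{n\in[N/2,N]:\ 2^k\le np_n<2^{k+1}\}
\]
are intervals of integers. Let $m_k=\lceil CN/2^k\rceil$. If $I_k\ne\emptyset$ then $C/p_N\le m_k\le2CN/2^k$. The least such $k$ tends to infinity, so the sum of these $m_k$ is $o(N)$. Hence $|I_k|\ge3m_k$ for some $k$. Writing $m=m_k\to\infty$, we obtain three consecutive intervals $V_1,V_2,V_3$ of $m$ integers on which
\[
C/m\le p_n\le8C/m .
\]
Let $\pi_i$ be uniform on $V_i$. The edges of an increasing path are chosen by different elements, and so are present independently. Thus \eqref{eq:paths} holds on these intervals with $p=8C/m$, and a.a.s.\ $\delta_{ij}=o(1)$.

Fix $i<j$, and let $Y$ be the set of $y\in V_j$ with $|S_{y-1}\cap V_i|\ge D$. Applying \eqref{eq:miss} to $D$ disjoint subsets of $V_i$ of size $\lfloor m/D\rfloor$ gives $\pr(y\notin Y)\le De^{-C/(2D)}$. By independence, a.a.s.\ $|Y|\ge0.99m$.

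For each $y\in Y$, choose a uniform $D$-subset $T_y$ of $S_{y-1}\cap V_i$. Let $\mu_{ij}$ be uniform on the pairs $(x,y)$ with $y\in Y$ and $x\in T_y$. Given $Y$, the sets $T_y$ are independent uniform $D$-subsets of $V_i$. Fix signs $f$ on $V_i$ and $g$ on $V_j$, and let $\bar f$ be the mean of $f$. Hoeffding's bound on exponential moments holds for sampling without replacement~\cite{Hoeffding}. So, given $Y$ with $|Y|\ge0.99m$,
\[
\pr\Big(\Big|\sum_{y\in Y}g(y)\sum_{x\in T_y}(f(x)-\bar f)\Big|\ge0.02D|Y|\Big)\le2e^{-0.0002D|Y|}\le2e^{-1.98m}.
\]
This is $o(4^{-m})$. Also, the means of $g$ on $Y$ and on $V_j$ differ by at most $0.02$. Hence a.a.s.\ $\disc_{ij}\le0.04$, and Theorem~\ref{thm:ineq} shows that a.a.s.\ $\mdim P_N=\infty$.

\subsubsection{Case 3: $\liminf p_n>0$}

Let $Q$ be a poset on $k$ elements with $\mdim Q=\infty$, and let $\eps=1/(k^2+2)$. The hypothesis of part (b) fails, so we may let $N\to\infty$ along a sequence with $q_N>N^{-\eps}$. Put $\theta=N^{-\eps}/8$ and $J=[N-N^{1-\eps}/2,\,N]$. For $n\in J$, the inequality $np_n\le Np_N$ gives
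\[
q_n\ge\frac{Nq_N-(N-n)}n\ge4\theta .
\]
Since $\ex(1-|S_n|/n)=q_n$, it follows that $\pr(n-|S_n|\ge2\theta n)\ge2\theta$.

Next let $F\subseteq[n]$ have size $\lceil\log^2N\rceil$. By \eqref{eq:miss} and the assumption of this case, $\pr(S_n\cap F=\emptyset)=o(\theta)$. Conditional on any value of $|S_n|$ smaller than $2\theta n$, the same event has probability at least $1-2\theta|F|\ge1/2$. So $\pr(|S_n|<2\theta n)=o(\theta)$.

Consequently, with probability at least $\theta$, both $S_n$ and its complement in $[n]$ have at least $2\theta n$ elements. Condition on such a value of $|S_n|$, and test at most $k-1$ given elements for membership in turn. At each step, both outcomes have probability at least $(2\theta n-k)/n\ge\theta$. Hence every prescribed intersection of $S_n$ with these elements has unconditional probability at least $\theta^k$.

An interval of $k$ integers in $J$ therefore induces $Q$ with probability at least $\theta^{k^2}$, independently for disjoint intervals. There are $\Omega(N^{1-\eps})$ disjoint such intervals, and $N^{1-\eps}\theta^{k^2}\to\infty$. So a.a.s.\ $P_N$ contains $Q$. This completes the proof of Theorem~\ref{thm:CSG}. \qed

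\end{document}
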